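\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\X}{\langle x\rangle}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\St}{\mathrm{St}}

\begin{document}

\title[Identities of matrix algebras in few variables]{Polynomial identities of matrix algebras\\ in few variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The minimal degree of a polynomial identity of $M_n(\F)$ in $d\ge 2$ variables, where ${\rm char}(\F)=0$, is shown to be $2n\log_d n+O(n\log\log n)$. Thus the identities obtained by substituting distinct words into the Amitsur-Levitzki identity are asymptotically the shortest ones.
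\end{abstract}

\thanks{2020 {\em Math. Subj. Class.} Primary 16R10. Secondary 16R30, 13P10, 15A24.}

\maketitle

\section{Introduction}

A polynomial identity of the matrix algebra $M_n(\F)$ is a noncommutative polynomial that vanishes on all tuples of $n\times n$ matrices. The basic example is the standard polynomial
$$
\St_{2n}(y_1,\dots,y_{2n})=\sum_{\sigma\in S_{2n}}(-1)^\sigma y_{\sigma(1)}\cdots y_{\sigma(2n)}.
$$
By the Amitsur-Levitzki theorem \cite{AL} it is an identity of $M_n(\F)$, and no nonzero identity has smaller degree. It involves, however, as many as $2n$ variables. We will be concerned with the corresponding problem for a prescribed number of variables: what is the least degree $\delta_d(n)$ of a nonzero identity of $M_n(\F)$ in $d$ variables? In other words, up to which degree are the words in $d$ generic matrices linearly independent? Throughout, $d\ge2$ and $\F$ is a field of characteristic $0$. The background can be found in \cite{DF}.

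Most attention has been paid to two variables. The identity of algebraicity
$$\St_n\big([x_1,x_2],[x_1^2,x_2],\dots,[x_1^n,x_2]\big)$$
gives $\delta_2(n)\le n(n+3)/2$. Equality holds for $n=2$, and also for $n=3$, as follows from the work of Drensky and Kasparian \cite{DKa}. Identities of $M_4(\F)$ in two variables of small degree have recently been searched for with a computer by Drensky and Kostadinov \cite{DKo}. For large $n$ there is a better and quite obvious construction, for which we claim no novelty. If $w_1,\dots,w_{2n}$ are distinct words of equal length, then $\St_{2n}(w_1,\dots,w_{2n})$ is a nonzero identity, and so
\begin{equation}\label{upper}
\delta_d(n)\le 2n\lceil\log_d 2n\rceil .
\end{equation}
The difficulty lies in the opposite direction. As far as we know, all lower bounds obtained so far are linear in $n$. This includes the bound that one gets from the result of \cite{AJMR}, by which the number of monomials in an identity of $M_n(\F)$ is at least exponential in $n$.

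We will prove that \eqref{upper} is asymptotically an equality: for every fixed $d\ge2$,
\begin{equation}\label{asym}
\delta_d(n)=2n\log_d n+O(n\log\log n).
\end{equation}
Our estimate is in fact uniform in $d$. It shows, for instance, that for fixed $k$ and small $\varepsilon>0$ the least number of variables in an identity of degree at most $(2k+2-\varepsilon)n$ has the order of magnitude $n^{1/k}$.

The approach resembles that of Bre\v sar and \v Spenko \cite{BS}. They solve functional identities of $M_n(\F)$ by writing them in coordinates, recognizing the result as a syzygy on generic matrices, and comparing initial terms. We likewise turn an identity into a commutative relation and study its initial monomial. In our case it is a nonlinear relation among the entries of products of generic matrices. The factors of its initial monomial are words, and we estimate how many rows and columns a matrix needs in order to detect each of them. It turns out that words shorter than about $2\log_d n$ cost almost nothing, that very long words cost almost nothing because of the Cayley-Hamilton identity, and that each of the remaining words costs about one row. An identity must therefore produce about $n$ factors of length at least about $2\log_d n$, which explains \eqref{asym}. The interpretation of monomials as Eulerian paths, which is used throughout, goes back to Swan \cite{Sw}. Other borrowed ideas are credited where they appear.

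Section \ref{s2} derives from the theory of trace identities the property of polynomial identities that is needed for long words. Section \ref{s3}, which does not depend on it, introduces the commutative relations and treats words of short and of medium length. The main results, Theorems \ref{main} and \ref{degree}, are proved in Section \ref{s4}. They are followed by applications to Kaplansky's theorem and to linear relations among traces.

\section{Light polynomials}\label{s2}

Let $\F\X$ be the free algebra on the letters $x_1,\dots,x_d$. We write $|u|$ for the length of a word $u$, and $V_\ell$ for the span of the words of length $\ell$. Given a finite set $I$, we attach to each letter $a$ the generic matrix $(t_{i,a,j})_{i,j\in I}$, and denote by $g(X^I)$ the value of $g\in\F\X$ at these matrices. Thus $g$ is an identity of $M_{|I|}(\F)$ if and only if $g(X^I)=0$. Recall that the multihomogeneous components of an identity are identities, and that an identity of $M_n(\F)$ also holds for smaller matrices.

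We think of $t_{i,a,j}$ as an edge from $i$ to $j$ with label $a$. For a word $u$, the entry $u(X^I)_{ij}$ is then the sum over all paths from $i$ to $j$ with label $u$ of the products of their edges. Paths are allowed to repeat vertices and edges. The {\em weight} of $i\in I$ in a monomial is the number of its factors, counted with multiplicity, whose first index is $i$.

Let $A,\ell\ge1$ be integers. We call $g\in V_\ell$ {\em $A$-light} if for every $I$, in every monomial that occurs in an entry of $g(X^I)$, all weights are smaller than $A$. The $A$-light polynomials form a linear subspace $W_\ell(A)$ of $V_\ell$. We will show that it contains no nonzero identity of $M_A(\F)$.

For this we need the description of the multilinear trace identities, which expresses the fact that they all follow from the Cayley-Hamilton identity. For $\sigma\in S_m$ let $T_\sigma(y_1,\dots,y_m)$ be the product of the traces $\tr(y_ky_{\sigma(k)}y_{\sigma^2(k)}\cdots)$, one for each cycle of $\sigma$. By $S^\lambda$ we denote the irreducible $S_m$-module corresponding to the partition $\lambda$.

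\begin{theorem}[Razmyslov \cite{Raz}, Procesi \cite{Pro}]\label{RP}
The function $\sum_{\sigma\in S_m}c_\sigma T_\sigma$ vanishes on $M_A(\F)$ if and only if $\sum_\sigma c_\sigma\sigma\in\F S_m$ annihilates every $S^\lambda$ such that $\lambda$ has at most $A$ rows.
\end{theorem}

The passage to the conjugate partition in the next proof is the device by which Razmyslov \cite{Raz} obtained his bound in the Nagata-Higman theorem.

\begin{proposition}\label{light}
A nonzero identity $g\in V_\ell$ of $M_A(\F)$ is not $A$-light.
\end{proposition}

\begin{proof}
Different multihomogeneous components of $g$ contribute different monomials to $g(X^I)$, so we may assume that $g$ is multihomogeneous. Let $a_1,\dots,a_\ell$ be its letters, listed with multiplicity. Substitute
$$a\mapsto\sum_{k:\,a_k=a}z_ky_k$$
in $g$, where the $z_k$ are commuting scalar variables, and let $\tilde g(y_1,\dots,y_\ell)$ be the coefficient of $z_1\cdots z_\ell$. This is the complete linearization of $g$, so it is a nonzero identity of $M_A(\F)$. Set $m=\ell+1$ and write
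$$\tr(\tilde g\,y_m)=\sum_\sigma c_\sigma T_\sigma,$$
each monomial of $\tilde g$ giving its own $m$-cycle. Then $c=\sum c_\sigma\sigma$ is a nonzero linear combination of $m$-cycles. By Theorem \ref{RP} it acts nontrivially on some $S^\lambda$ such that $\lambda$ has more than $A$ rows. In particular, $m>A$.

All $m$-cycles have the same sign. Hence $c$ also acts nontrivially on $S^\lambda\otimes{\rm sgn}\cong S^{\lambda'}$, and the first row of $\lambda'$ has length at least $A+1$. Let $I=\{1,\dots,m-A\}$, and let $\Omega$ be the set of maps $\{1,\dots,m\}\to I$ that take the value $1$ exactly $A+1$ times and every other value once. Since $\lambda'$ dominates $(A+1,1,\dots,1)$, Young's rule shows that $S^{\lambda'}$ is a constituent of the permutation module $\F\Omega$. Thus $c$ acts nontrivially on $\F\Omega$, which means that
$$\sum_{\sigma:\ \alpha\sigma=\beta}c_\sigma\ne0$$
for some $\alpha,\beta\in\Omega$.

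Evaluate $y_k$ at the matrix unit $e_{\alpha(k)\beta(k)}$. Then $T_\sigma$ equals $1$ if $\alpha\sigma=\beta$, and $0$ otherwise. Consequently, $\tilde g$ does not vanish at these matrix units. That is, $z_1\cdots z_\ell$ occurs in an entry of the matrix obtained from $g(X^I)$ by the specialization $a\mapsto\sum_{a_k=a}z_ke_{\alpha(k)\beta(k)}$. The variable $z_k$ appears in the image of $t_{\alpha(k),a_k,\beta(k)}$ and of no other variable. Therefore the monomial
$$\prod_{k=1}^\ell t_{\alpha(k),a_k,\beta(k)}$$
occurs in an entry of $g(X^I)$. The weight of $1$ in it is at least $A$.
\end{proof}

\section{Polynomial identities and relations among segments}\label{s3}

\subsection{An identity as a commutative relation}
Let $H$ be a finite set containing a distinguished element $0$. A {\em segment} over $H$ is a triple $s=(h,u,h')$, where $h,h'\in H$ and $u$ is a nonempty word. Its {\em length} is $|s|=|u|$. Let
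$$C_H=\F[t_s\mid s\text{ is a segment over }H]$$
be the commutative polynomial algebra. The variables of length $1$ are the entries of the generic matrices indexed by $H$. The weight of $h\in H$ in a monomial is again the number of its factors with first index $h$. This makes $C_H$ a $\mathbb Z^H$-graded algebra, and we refer to homogeneous components as {\em weight components}.

For a nonempty word $w$ we set
$$
w^H=\sum t_{h_0,u_1,h_1}t_{h_1,u_2,h_2}\cdots t_{h_{k-1},u_k,h_k}\in C_H,
$$
where the sum runs over all factorizations $w=u_1\cdots u_k$ into $k\ge 1$ nonempty words and all $h_0,\dots,h_k\in H$ with $h_0=h_k=0$. By linearity this defines $f^H$ for every $f\in V_N$, $N\ge1$. If we replace all variables of length at least $2$ by zero, then $f^H$ becomes $f(X^H)_{00}$.

Suppose that $H\subseteq I$. We define a homomorphism $\theta\colon C_H\to C_I$ by
\begin{equation}\label{theta}
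\theta(t_{h,u,h'})=t_{h,u,h'}+\sum t_{h,u_1,i_1}t_{i_1,u_2,i_2}\cdots t_{i_{k-1},u_k,h'},
\end{equation}
where the sum runs over all factorizations $u=u_1\cdots u_k$ into $k\ge2$ nonempty words and all $i_1,\dots,i_{k-1}\in I\setminus H$.

\begin{lemma}\label{subst}
The homomorphism $\theta$ preserves the weight of every $h\in H$, and $\theta(f^H)=f^I$.
\end{lemma}

\begin{proof}
In every monomial on the right-hand side of \eqref{theta} the weight of $h$ is $1$, and the other elements of $H$ have weight $0$. For the second assertion, cut each summand of $w^I$ at those indices that belong to $H$.
\end{proof}

Let $B$ be a finite set disjoint from $H$. A segment of length at least $2$ has the form $s=(h,aub,h')$, where $a,b$ are letters and $u$ is a possibly empty word. We put
\begin{equation}\label{p}
p^B_s=\sum_{i,j\in B}t_{h,a,i}\,u(X^B)_{ij}\,t_{j,b,h'}.
\end{equation}
This is the sum over all paths from $h$ to $h'$ with label $aub$ whose inner vertices lie in $B$. For $|s|=1$ we put $p_s^B=0$. All $p^B_s$ belong to the polynomial algebra $R_B$ generated by those variables $t_{i,a,j}$, $i,j\in H\cup B$, that have at least one index in $B$.

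\begin{lemma}\label{relation}
Let $I$ be the disjoint union of $H,B_1,\dots,B_k$, let $f\in V_N$ be an identity of $M_{|I|}(\F)$, and let $P$ be a sum of weight components of $f^H$. Then $P$ vanishes under the substitution
$$
t_s\mapsto t_s\ \text{ if }|s|=1,\qquad t_s\mapsto p_s^{B_1}+\dots+p_s^{B_k}\ \text{ if }|s|\ge2.
$$
\end{lemma}

\begin{proof}
This substitution consists of applying $\theta$ and then replacing by zero all variables of length at least $2$ and all edges between two different sets $B_i$. By Lemma \ref{subst} it sends $f^H$ to a specialization of $f(X^I)_{00}=0$. As it preserves the weights of the elements of $H$, it sends each weight component of $f^H$ to $0$.
\end{proof}

An identity thus yields algebraic relations among the polynomials $p^B_s$. In the rest of this section we show that certain relations cannot hold, even for rather small $B$.

\subsection{Short segments}
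The next lemma is a form of Higman's linearization trick \cite{Hig}. The point is that a word can be read from both ends, so that about $d^e$ indices suffice for all words of length up to $2e+1$. The same phenomenon lies behind the theorem of Klep and \v Spenko \cite{KS} that words of length $2\lceil\log_dn\rceil$ in generic matrices span the matrix algebra.

\begin{lemma}\label{short}
For every $e\ge0$ there exist a set $S$ with $|H|+|S|\le4|H|d^e$ and a homomorphism $\varphi\colon R_S\to C_H$ such that
$$
\varphi(p_s^S)=\begin{cases}t_s&\text{if }2\le|s|\le2e+1,\\ 0&\text{if }|s|>2e+1.\end{cases}
$$
\end{lemma}

\begin{proof}
Let $S$ consist of the symbols $[h,u]^+$ and $[u,h]^-$, where $h\in H$ and $1\le|u|\le e$. Then
$$|S|=2|H|(d+\dots+d^e)\le4|H|(d^e-1).$$
When $u$ is empty, both symbols will stand for $h$. We give the value $1$ to the edges
$$
[h,u]^+\xrightarrow{\ a\ }[h,ua]^+\quad\text{and}\quad [au,h]^-\xrightarrow{\ a\ }[u,h]^-,\qquad 0\le|u|<e.
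$$
For every segment $s=(h,w,h')$ with $2\le|w|\le2e+1$ we fix one factorization $w=uav$, where $a$ is a letter and $|u|,|v|\le e$, and give the value $t_s$ to the edge
$$[h,u]^+\xrightarrow{\ a\ }[v,h']^-.$$
All these edges are distinct. The remaining edges get the value $0$.

Take a path of nonzero value and of length at least $2$ that has its ends in $H$ and its inner vertices in $S$. It consists of some edges of the first kind, then exactly one edge with a value $t_s$, and then some edges of the second kind. This one edge determines the whole path, whose ends and label are those of $s$. The lemma follows.
\end{proof}

\subsection{The initial monomial of a relation}
Fix $N\ge2$ and define the {\em height} of a monomial of $C_H$ by
$$\hgt(t_{s_1}\cdots t_{s_r})=N^{|s_1|}+\dots+N^{|s_r|}.$$
Note that $\hgt(\mu\nu)=\hgt(\mu)+\hgt(\nu)$. An {\em initial monomial} of a nonzero $Q\in C_H$ is any monomial of maximal height that occurs in $Q$. We write $Q(p^M)$ for the result of the substitution $t_s\mapsto p_s^M$.

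One can detect a monomial by giving each of its segments its own inner vertices. This needs about as many indices as the total length of the segments. An initial monomial can be detected with far fewer, namely with about one index per segment.

\begin{proposition}\label{medium}
Let $0\ne Q\in C_H$ involve only segments of length at least $2$, and let $\mu=t_{s_1}\cdots t_{s_r}$ be an initial monomial of $Q$. Suppose that $|s_1|+\dots+|s_r|\le N$ and that $|s_k|\le L$ for all $k$, where $L>0$. Then for every integer $K\ge1$ there is a set $M$ such that $Q(p^M)\ne0$ and
$$|M|\le r+KL+\frac{2N}K.$$
\end{proposition}

\begin{proof}
If $r=0$, then $Q$ is a nonzero constant, so let $r\ge1$. Write $\ell_k=|s_k|$ and assume that $\ell_1\ge\dots\ge\ell_r$. Put $G=K(K+1)/2$ and divide the list $s_1,\dots,s_r$ into consecutive groups of $G$ segments, the last group being possibly smaller.

We assign to each $s_k$ a starting point $\alpha_k$ and a speed $v_k$. Within each group the starting points are, in this order, $G,G-1,G-2,\dots$. The first $K$ segments of the group get the speed $K$, the next $K-1$ get the speed $K-1$, and so on. Each group has its own copy of $\mathbb Z$. Let $\gamma_k$ be the path that has the ends and the label of $s_k$, and whose inner vertices are
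$$
\alpha_k,\ \alpha_k+v_k,\ \alpha_k+2v_k,\ \dots,\ \beta_k:=\alpha_k+(\ell_k-2)v_k
$$
in the copy of $\mathbb Z$ belonging to its group. Let $M$ be the set of all inner vertices of $\gamma_1,\dots,\gamma_r$.

A group with $r'$ members and maximal length $\ell$ uses at most $r'+K(\ell-2)$ vertices. The maximal length in the first group is at most $L$, and in any other group it is at most the average length in the preceding group. Hence
$$|M|\le r+K\Big(L+\frac NG\Big)\le r+KL+\frac{2N}K.$$

Within a group both $\alpha_k$ and $\beta_k$ strictly decrease with $k$, so the first edges of the paths are distinct, and so are their last edges. Two paths of a group with different speeds have no common inner edge. Two paths of a group with the same speed $v$ have starting points that are incongruent modulo $v$, so they have no common inner vertex. Thus the product $\rho$ of all edges of $\gamma_1,\dots,\gamma_r$ is a squarefree monomial. We will show that it occurs in $Q(p^M)$.

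By a {\em decomposition} we mean a partition of the set of edges of $\rho$ into paths with ends in $H$ and inner vertices in $M$. The ends and labels of these paths are segments, so a decomposition determines a monomial of $C_H$. For a monomial $\nu$ of $Q$, the coefficient of $\rho$ in $\nu(p^M)$ is a positive integer if $\nu$ arises from a decomposition, and is $0$ otherwise. The decomposition $\{\gamma_1,\dots,\gamma_r\}$ gives $\mu$. It therefore suffices to prove that every other decomposition $\Gamma$ gives a monomial $\nu$ with $\hgt(\nu)>\hgt(\mu)$, since such a monomial does not occur in $Q$.

Let $k$ be the least index such that $\gamma_k\notin\Gamma$, and let $\gamma\in\Gamma$ be the path containing the last edge of $\gamma_k$. It consists of edges of paths $\gamma_j$ with $j\ge k$. All these paths lie in the group of $\gamma_k$, as no edge joins two copies of $\mathbb Z$. Consequently, the first inner vertex of $\gamma$ is at most $\alpha_k$, each of its inner edges advances by at most $v_k$, and its last inner vertex is $\beta_k=\alpha_k+(\ell_k-2)v_k$. So $\gamma$ has at least $\ell_k-2$ inner edges. If it had exactly $\ell_k-2$, then it would enter $M$ at $\alpha_k$ and always advance by $v_k$, and would thus be equal to $\gamma_k$. Hence $\gamma$ has length at least $\ell_k+1$. Since $r\le N/2$, we arrive at
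$$
\hgt(\nu)\ge\sum_{j<k}N^{\ell_j}+N^{\ell_k+1}>\sum_{j<k}N^{\ell_j}+rN^{\ell_k}\ge\hgt(\mu).\qedhere
$$
\end{proof}

\begin{example}
For $K=2$ and three segments of length $6$, the inner vertices of the three paths are
$$(3,5,7,9,11),\qquad(2,4,6,8,10),\qquad(1,2,3,4,5).$$
The third path needs just one new vertex. If the first and the third path exchange their continuations at the vertex $5$, we get another decomposition, with lengths $8,6,4$.
\end{example}

\section{Identities of minimal degree}\label{s4}

\subsection{Long segments}
Proposition \ref{medium} is of no use if the initial monomial contains a segment whose length is comparable with $N$. We will choose the set $H$ in such a way that these segments can be handled by Proposition \ref{light}.

Fix $0\ne f\in V_N$ and an integer $A\ge1$. Call a set $H\ni0$ {\em admissible} if $f^H$ contains a monomial in which every $h\in H\setminus\{0\}$ has weight at least $A$. The set $\{0\}$ is admissible, because the coefficient of $t_{0,w,0}$ in $f^{\{0\}}$ is the coefficient of $w$ in $f$. A monomial of $f^H$ has at most $N$ factors, so every admissible set satisfies
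\begin{equation}\label{hubs}
|H|\le\frac NA+1.
\end{equation}
From now on {\em $H$ is an admissible set of maximal cardinality, and $P$ is the sum of those terms of $f^H$ in which every $h\in H\setminus\{0\}$ has weight at least $A$}. Thus $P\ne0$, and $P$ is a sum of weight components of $f^H$. We abbreviate $\partial/\partial t_s$ to $\partial_s$.

\begin{lemma}\label{maximal}
For all $h,h'\in H$, all letters $a,b$ and all $\ell\ge1$ we have
$$\sum_{|u|=\ell}\partial_{(h,aub,h')}P\otimes u\ \in\ C_H\otimes W_\ell(A).$$
\end{lemma}

\begin{proof}
Take a monomial $\nu\in C_H$, let $c_u$ be its coefficient in $\partial_{(h,aub,h')}P$, and put $g=\sum_{|u|=\ell}c_uu$. We have to show that $g$ is $A$-light. Suppose it is not. Then there are a set $B$, which we take disjoint from $H$, indices $i,j,v\in B$, and a monomial $\rho$ occurring in $g(X^B)_{ij}$ in which $v$ has weight at least $A$. Put $I=H\cup B$ and
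$$\omega=\nu\,t_{h,a,i}\,\rho\,t_{j,b,h'}\in C_I.$$

Write $\theta(t_s)=t_s+\eta_s$ as in \eqref{theta}. Every monomial of $\eta_s$ has no factor from $C_H$, and has exactly one factor that leads from $H$ to $B$. Since $\omega$ also has exactly one such factor, Taylor's formula shows that its coefficient in $\theta(P)$ is the same as in $\sum_s\eta_s\,\partial_sP$. The monomial $t_{h,a,i}\,\rho\,t_{j,b,h'}$ can occur in $\eta_s$ only if $s=(h,aub,h')$ with $|u|=\ell$, and then its coefficient is that of $\rho$ in $u(X^B)_{ij}$. Hence the coefficient of $\omega$ in $\theta(P)$ equals the coefficient of $\rho$ in $g(X^B)_{ij}$, which is not zero.

By Lemma \ref{subst}, every element of $H\setminus\{0\}$ then has weight at least $A$ in $\omega$, and so $\omega$ does not occur in $\theta(f^H-P)$. Therefore $\omega$ occurs in $\theta(f^H)=f^I$. Now apply Lemma \ref{subst} to the inclusion $H'=H\cup\{v\}\subseteq I$. It shows that $f^{H'}$ contains a monomial in which the elements of $H'$ have the same weights as in $\omega$. Thus $H'$ is admissible, contrary to the choice of $H$.
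\end{proof}

\begin{lemma}\label{long}
Let $z$ be a segment over $H$ of length at least $3$, and let $B$ be a set of cardinality $A$ disjoint from $H$. There is a linear functional $\Lambda$ on $R_B$ such that $\Lambda(p_s^B)=0$ for all but finitely many $s$, and
$$\sum_s\Lambda(p_s^B)\,\partial_sP=\partial_zP.$$
\end{lemma}

\begin{proof}
Write $z=(h,au_0b,h')$ and $\ell=|u_0|\ge1$. By Proposition \ref{light}, the space $W_\ell(A)$ intersects the space of identities of $M_A(\F)$ trivially. Hence there is a linear functional $\psi$ on $V_\ell$ that vanishes on these identities and assigns to each element of $W_\ell(A)$ its coefficient at $u_0$.

By \eqref{p}, the kernel of the linear map $V_\ell\to R_B$, $u\mapsto p^B_{(h,aub,h')}$, consists of the identities of $M_A(\F)$. Moreover, if $s$ is not of the form $(h,aub,h')$ with $|u|=\ell$, then $p^B_s$ has no monomial in common with the image of this map. We can therefore choose $\Lambda$ so that $\Lambda(p^B_{(h,aub,h')})=\psi(u)$ for $|u|=\ell$, and $\Lambda(p_s^B)=0$ for all other $s$. Then
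$$\sum_s\Lambda(p_s^B)\,\partial_sP=\sum_{|u|=\ell}\psi(u)\,\partial_{(h,aub,h')}P,$$
and this is equal to $\partial_zP$ by Lemma \ref{maximal}.
\end{proof}

\subsection{The lower bound}
It remains to put the three kinds of segments together.

\begin{theorem}\label{main}
Suppose that $M_n(\F)$ satisfies a nonzero polynomial identity of degree $N$ in $d$ variables. Then
\begin{equation}\label{ineq}
n<\frac N{2e+2}+8K^3d^e+\frac{5N}K
\end{equation}
for all integers $e\ge0$ and $K\ge1$.
\end{theorem}

\begin{proof}
Let $f\in V_N$ be the homogeneous component of degree $N$ of the identity. We know that $N\ge2n$, so \eqref{ineq} is trivial if $K^3>N$. Assume that $K^3\le N$ and set
$$A=\Big\lceil\frac N{K^3}\Big\rceil\le\frac{2N}{K^3},\qquad L=\frac{2N}{K^2}\ge2.$$
Let $H$ and $P$ be as above. By \eqref{hubs} we have $|H|\le2K^3$. Call a segment $s$ {\em short} if $|s|\le2e+1$. A segment that is not short will be called {\em medium} if $|s|\le L$, and {\em long} otherwise.

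Take an initial monomial of $P$ and write it as $\mu_0\mu_1\mu_2$, where $\mu_0$, $\mu_1$ and $\mu_2$ collect the short, medium and long factors, respectively. Let $r$ be the degree of $\mu_1$, and let $\mu_2=t_{z_1}\cdots t_{z_q}$. The lengths of all factors add up to $N$, so
\begin{equation}\label{rq}
r\le\frac N{2e+2},\qquad q\le\frac NL=\frac{K^2}2.
\end{equation}
Regard $P'=\partial_{z_1}\cdots\partial_{z_q}P$ as a polynomial in the short variables, and let $Q$ be the coefficient of $\mu_0$. A monomial $\nu$ without short factors occurs in $Q$ if and only if $\mu_0\nu\mu_2$ occurs in $P$. Hence $Q\ne0$, and $\mu_1$ is an initial monomial of $Q$. Proposition \ref{medium} provides a set $M$ with
\begin{equation}\label{QM}
Q(p^M)\ne0,\qquad|M|\le r+\frac{4N}K.
\end{equation}
Let $S$ and $\varphi$ be as in Lemma \ref{short}, let $B_1,\dots,B_q$ be sets of cardinality $A$, and let $I$ be the disjoint union of $H,S,M,B_1,\dots,B_q$. From \eqref{rq} and \eqref{QM} we get
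$$|I|\le8K^3d^e+\Big(\frac N{2e+2}+\frac{4N}K\Big)+\frac NK.$$
Thus it suffices to show that $f$ is not an identity of $M_{|I|}(\F)$.

Suppose it is. Put $\bar t_s=t_s$ if $s$ is short, and $\bar t_s=0$ otherwise. Using Lemma \ref{relation}, and then applying $\varphi$ to the variables of $R_S$, we obtain
$$P\big(\bar t+p^M+p^{B_1}+\dots+p^{B_q}\big)=0$$
in $C_H\otimes R_M\otimes R_{B_1}\otimes\dots\otimes R_{B_q}$. Each $p_s^{B_i}$ is linear in the edges that lead from $H$ to $B_i$. Let us extract the part that is linear in these edges for every $i$. By Taylor's formula this gives
$$
\sum_{s_1,\dots,s_q}p_{s_1}^{B_1}\cdots p_{s_q}^{B_q}\,\big(\partial_{s_1}\cdots\partial_{s_q}P\big)\big(\bar t+p^M\big)=0.
$$
As $|z_i|>L\ge2$, Lemma \ref{long} applies to $z_i$ and $B_i$, and yields a functional $\Lambda_i$. Applying $\Lambda_1\otimes\dots\otimes\Lambda_q$ we see that
$$(D_1\cdots D_qP)\big(\bar t+p^M\big)=0,\qquad\text{where }D_i=\sum_s\Lambda_i(p_s^{B_i})\,\partial_s.$$
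We have $D_iP=\partial_{z_i}P$ for each $i$, and differential operators with constant coefficients commute. Replacing the $D_i$ one at a time, we find that $D_1\cdots D_qP=P'$. Hence $P'(\bar t+p^M)=0$.

Finally, substitute $t_s-p_s^M$ for every short variable $t_s$. It follows that $P'$ vanishes if its short variables are left unchanged and every other $t_s$ is replaced by $p_s^M$. Taking the coefficient of $\mu_0$ we get $Q(p^M)=0$, which contradicts \eqref{QM}.
\end{proof}

\begin{theorem}\label{degree}
For all $n\ge3$ and $d\ge2$,
$$
2n\Big\lceil\log_d\frac n{(\log_2n)^{13}}\Big\rceil-\frac{22n}{\log_2n}\ \le\ \delta_d(n)\ \le\ 2n\lceil\log_d2n\rceil.
$$
In particular, $\delta_d(n)=2n\log_dn+O(n\log\log n)$ as $n\to\infty$, with an absolute implied constant.
\end{theorem}

\begin{proof}
The upper bound is \eqref{upper}. For the lower bound put $y=\log_2n$ and $m=\lceil\log_d(n/y^{13})\rceil$. There is nothing to prove unless $m\ge1$, that is, $n>y^{13}$. This forces $y\ge9$. Note also that $m\le y$. Take $K=\lceil y^3\rceil$ and $e=m-1$. Then $8K^4\le9y^{12}\le y^{13}$ and $d^e<n/y^{13}$, so $8K^3d^e<n/K$. For $N=\delta_d(n)$, Theorem \ref{main} now gives
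$$n\Big(1-\frac1K\Big)<\frac N{2m}\Big(1+\frac{10m}K\Big).$$
Consequently,
$$N>2mn\Big(1-\frac{11m}K\Big)\ge2mn-\frac{22n}y.\qedhere$$
\end{proof}

Theorem \ref{main} also tells us how many variables an identity of linear degree must have.

\begin{corollary}
Let $k\ge1$ be an integer and let $0<\varepsilon\le2$. There is a constant $c=c(k,\varepsilon)>0$ such that every nonzero identity of $M_n(\F)$ of degree at most $(2k+2-\varepsilon)n$ involves at least $cn^{1/k}$ variables. On the other hand, $M_n(\F)$ has a nonzero identity of degree $2kn$ in $\lceil(2n)^{1/k}\rceil$ variables.
\end{corollary}

\begin{proof}
Apply \eqref{ineq} with $e=k$ and $K=\lceil10(2k+2)^2/\varepsilon\rceil$. The first term on the right is at most $n-\varepsilon n/(2k+2)$, and the last one is at most $\varepsilon n/(4k+4)$. Hence $8K^3d^k>\varepsilon n/(4k+4)$, which proves the first assertion. For the second, substitute $2n$ distinct words of length $k$ into $\St_{2n}$.
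\end{proof}

\begin{remark}
Our results are asymptotic and do not give the exact value of $\delta_d(n)$ for an individual $n$. The assumption on the characteristic was used in Proposition \ref{light}, and also whenever a positive integer coefficient was taken to be nonzero. We do not know whether Theorem \ref{degree} holds over infinite fields of positive characteristic.
\end{remark}

\subsection{An application: Kaplansky's theorem}
Kaplansky's theorem \cite{Kap} states that a primitive algebra with a nonzero polynomial identity is simple and of finite dimension $n^2$ over its center. If the identity has degree $N$, then $n\le N/2$, and this cannot be improved in general. For identities in a bounded number of variables one gains a logarithmic factor.

\begin{corollary}
Fix $d\ge2$. Let $\kappa_d(N)$ be the largest $n$ such that some primitive $\F$-algebra of dimension $n^2$ over its center satisfies a nonzero identity of degree at most $N$ in $d$ variables. Then
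$$\kappa_d(N)\sim\frac N{2\log_dN}\qquad\text{as }N\to\infty.$$
\end{corollary}

\begin{proof}
The center of such an algebra is an infinite field, so its identities survive the extension of scalars to a splitting field. They are therefore the identities of $M_n(\F)$. Thus $\kappa_d(N)$ is the largest $n$ with $\delta_d(n)\le N$, and it remains to invert the relation $\delta_d(n)\sim2n\log_dn$.
\end{proof}

\subsection{An application: Traces of words}
Choose one word from each class of words of length $N$ under cyclic rotation, and let $\mathcal C_N$ be the resulting set. One may ask when the functions $\tr(w)$, $w\in\mathcal C_N$, are linearly independent on $M_n(\F)^d$. This happens exactly when the tensors
$$\sum_{|w|=N}\tr\big(w(b_1,\dots,b_d)\big)\,w\in V_N\cong(\F^d)^{\otimes N},\qquad b_i\in M_n(\F),$$
span the space of all cyclically invariant tensors. These tensors are known as uniform matrix product states of bond dimension $n$. Their span has been studied by Navascu\'es and V\'ertesi \cite{NV} and by De Lazzari, Motwani and Seynnaeve \cite{DMS}. We can now locate the threshold at $N\sim2n\log_dn$.

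\begin{corollary}
The functions $\tr(w)$, $w\in\mathcal C_N$, are linearly independent on $M_n(\F)^d$ if $1\le N\le\delta_d(n)$. They are linearly dependent if $N\ge(2n+3)\lceil\log_d2n\rceil+2$.
\end{corollary}

\begin{proof}
Let $f$ be a nonzero linear combination of words from $\mathcal C_N$ such that $\tr(f)=0$ on $M_n(\F)^d$. Replace each word in $f$ by the sum of its $N$ rotations. The result is nonzero, and we write it as $\sum_ix_if_i$ with $f_i\in V_{N-1}$. The derivative of $\tr(f)$ in the direction $(y_1,\dots,y_d)$ is $\sum_i\tr(y_if_i)$. Hence every $f_i$ is an identity of $M_n(\F)$, and so $N-1\ge\delta_d(n)$.

Now let $\ell=\lceil\log_d2n\rceil$ and suppose that $k=N-2n\ell-2\ge3\ell$. Take distinct words $w_1,\dots,w_{2n}$ of length $\ell$ and consider the identity
$$\St_{2n}(w_1,\dots,w_{2n})\,x_2x_1^kx_2.$$
At most one $w_i$ is a power of $x_1$, so no product $w_{\sigma(1)}\cdots w_{\sigma(2n)}$ contains $x_1^{3\ell}$. In each word of our identity, read cyclically, $x_1^k$ is therefore the unique longest run of the letter $x_1$. It follows that these $(2n)!$ words are pairwise inequivalent under rotation. Taking the trace gives a nontrivial linear relation.
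\end{proof}

\end{document}
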